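\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ind}{\mathsf{I\Sigma}^0_2}
\newcommand{\ext}[1]{M\langle #1\rangle}

\title{Weak K\H{o}nig's lemma and existence up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the conservativity theorem of Simpson, Tanaka and Yamazaki from objects that are literally unique to structures that are determined up to isomorphism. Suppose $\wkl$ proves that an arithmetical and isomorphism-invariant class of countable or separable metric structures is non-empty and has at most countably many isomorphism types. We show that non-emptiness is then provable in $\rca$ with $\Sigma^0_2$-induction. This amount of induction is optimal, but $\rca$ alone suffices when $\wkl$ proves uniqueness in sequential form.
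\end{abstract}

\maketitle

\section{Introduction}

Mathematical objects are often constructed by a compactness argument and afterwards shown to be canonical. To obtain the algebraic closure of a countable field, for example, one can adjoin formal roots and divide by a prime ideal. In reverse mathematics, both the existence of prime ideals and the uniqueness of algebraic closures are equivalent to weak K\H{o}nig's lemma, the compactness principle that distinguishes the system $\wkl$ from the base theory $\rca$. Nevertheless, the existence of algebraic closures can be proved in $\rca$ (see~\cite{fss} or Sections~II.9, IV.5 and~IV.6 of~\cite{simpson09}). Is compactness always dispensable when the object to be constructed is canonical?

Known conservativity theorems give a positive answer under a much stricter reading of ``canonical''. By a result of L.~Harrington, the two systems prove the same $\Pi^1_1$-statements (see Section~IX.2 of~\cite{simpson09}). S.~Simpson, K.~Tanaka and T.~Yamazaki~\cite{sty} have extended this to statements $\forall X\exists!Y\,\psi(X,Y)$ with arithmetical~$\psi$, after A.~Fernandes~\cite{fernandes} had treated $\psi\in\Sigma^0_3$. More recently, A.~Freund and P.~Uftring~\cite{fu} have shown that $Y$ need only be isolated among the solutions. They also prove conservativity for well-ordering principles. The results on unique and isolated existence concern the set $Y\subseteq\mathbb N$ that codes an object. They do not apply to an algebraic closure, which has a perfect set of codes.

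The present paper establishes conservativity for objects that are determined up to isomorphism. We treat countable structures and, more generally, complete separable metric structures, such as Banach spaces up to linear isometry. Their codes will be called presentations (see Section~\ref{sect:presentations}). Throughout, $\varphi(X)$ is a $\Sigma^1_1$-formula and $\psi(X,Y)$ is arithmetical. A \emph{solution} for~$X$ is a presentation~$Y$ with $\psi(X,Y)$. We consider the following statements about~$X$:
\begin{enumerate}
\item[(E)] There is a solution.
\item[(I)] Any presentation that is isomorphic to a solution is itself a solution.
\item[(C)] There is a sequence of presentations such that every solution is isomorphic to one of them.
\item[(U)] Any sequence of solutions $Y_i$ admits a sequence of isomorphisms $Y_i\to Y_0$.
\end{enumerate}
Our main result (Theorem~\ref{thm:countable}) is the implication
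\begin{equation}\label{eq:main}
\wkl\vdash\forall X\big(\varphi\to\text{(E)}\land\text{(I)}\land\text{(C)}\big)\quad\Rightarrow\quad\rca+\ind\vdash\forall X\big(\varphi\to\text{(E)}\big),
\end{equation}
where $\ind$ denotes $\Sigma^0_2$-induction. It applies, in particular, when $\wkl$ proves that any two solutions are isomorphic. Proofs of uniqueness are typically uniform enough to yield~(U), as in the case of algebraic closures. In this situation no additional induction is needed (Theorem~\ref{thm:uniform}):
\begin{equation}\label{eq:uniform}
\wkl\vdash\forall X\big(\varphi\to\text{(E)}\land\text{(I)}\land\text{(U)}\big)\quad\Rightarrow\quad\rca\vdash\forall X\big(\varphi\to\text{(E)}\big).
\end{equation}
For structures with a single element, this is the cited theorem of Simpson, Tanaka and Yamazaki. We can also add a well-ordering hypothesis to~$\varphi$ in~(\ref{eq:uniform}), which gives a common generalization of their theorem and the result on well-ordering principles from~\cite{fu} (see Corollary~\ref{cor:wo}).

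These results are sharp in several respects. Algebraic closures show that uniqueness cannot be added to the conclusions. Both implications fail when we allow arithmetical comprehension in the proof of uniqueness (Proposition~\ref{prop:aca}). Finally, a $\Pi^1_1$-theory can replace $\ind$ in~(\ref{eq:main}) only if it proves $\ind$ over~$\rca$, even when there is just one isomorphism type (Theorem~\ref{thm:optimal}).

Our proof also yields information about the reverse mathematics zoo. When $\wkl$ proves invariance and uniqueness, computing a solution turns out to be the same task as enumerating one fixed set of numbers. It follows that principles with cone avoidance, such as Ramsey's theorem for pairs, can only prove~(E) when there are computable solutions (see Corollary~\ref{cor:zoo}). The atomic model theorem is a zoo principle that asserts the existence of a canonical structure, but there uniqueness requires arithmetical comprehension~\cite{hss}.

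Our starting point is the use of hyperimmune-free $\omega$-extensions in~\cite{fu}. We apply these extensions to bound isomorphisms between generic presentations of a solution. Generic presentations go back to C.~Ash, J.~Knight, M.~Manasse and T.~Slaman~\cite{akms} and to J.~Chisholm~\cite{chisholm}. For structures whose isomorphisms can be computed, related work is surveyed by A.~Montalb\'an~\cite{montalban}. In the metric case we need an openness property in the spirit of Effros' theorem, whose connection with categoricity was developed by A.~Melnikov and Montalb\'an~\cite{melnikov-montalban}. Two obstacles are specific to our setting: compactness provides bounds on isomorphisms but no algorithms, and two $\omega$-extensions of a non-standard model need not have a common extension.

\section{Generic $\omega$-extensions}\label{sect:generic}

In this section, we collect facts about two familiar kinds of forcing, in the language of Baire category. The arguments are variants of known ones (see~\cite{brown-simpson,jockusch-soare,simpson-pi01,wang}), but we need them over non-standard models.

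Fix a countable model~$M$ of first-order $\Sigma_1$-induction. Finiteness, computability and the indices of Turing functionals~$\Phi_e$ are understood in the sense of~$M$, and formulas may have number parameters. Topological notions are external. We call $V\subseteq M$ an \emph{oracle} if $(M,V)$ satisfies $\Sigma_1$-induction. The $\Delta_1(V)$-sets then form a model $M[V]\vDash\rca$ (see Lemma~IX.1.8 of~\cite{simpson09}). An $\omega$-extension adds sets but no numbers, so that arithmetical statements are absolute. It is \emph{hyperimmune-free} if each of its functions is dominated by a function from the smaller model. The following is Theorem~2.15 of~\cite{fu}.

\begin{theorem}\label{thm:hypfree}
Every countable model of $\rca$ has a hyperimmune-free $\omega$-extension that satisfies $\wkl$.
\end{theorem}

We write $\ext{V}$ for some such extension of~$M[V]$.

A \emph{path} through a tree~$P$ of coded sequences is a function~$G$ on~$M$ such that each restriction $G[n]$ is coded and lies in~$P$. The path need not belong to any given model. Let $[P]$ be the set of paths. Any $\Sigma_1$-formula about $V$ and~$G$ can be written as $\exists m\,\theta(n,G[m])$, where $\theta$ is $V$-computable and remains true when the sequence is extended. Below, $\theta$ always denotes a relation of this kind. By a \emph{$\Pi_2(V)$-property} we mean a statement of the form $\forall n\exists m\,\theta(n,G[m])$.

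A \emph{$V$-tree} is a non-empty $\Sigma_1(V)$-tree without leaves, where $V$ is an oracle. For such a tree~$P$, the paths through a given node form a basic open subset of~$[P]$. Each node has extensions of any length in~$M$, by $\Sigma_1$-induction. Since $M$ is countable, it follows that $[P]$ is a Baire space. Arithmetical properties define Borel sets and thus have the Baire property. We say that $\sigma\in P$ \emph{forces} $\forall n\exists m\,\theta(n,G[m])$ if all $n$ and all $\tau\sqsupseteq\sigma$ in~$P$ admit a $\tau'\sqsupseteq\tau$ in~$P$ with $\theta(n,\tau')$.

\begin{lemma}\label{lem:cohen}
The following holds for any $V$-tree~$P$.
\begin{enumerate}[label=(\alph*)]
\item A $\Pi_2(V)$-property that is forced by~$\sigma$ holds for comeagre many paths through~$\sigma$, and also for some path through~$\sigma$ that lies in~$M[V]$.
\item For comeagre many $G\in[P]$, the set $V\oplus G$ is an oracle and every $\Pi_2(V)$-property of~$G$ is forced by an initial segment of~$G$.
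\end{enumerate}
\end{lemma}
\begin{proof}
(a) The property defines a countable intersection of open sets that are dense above~$\sigma$. To find a path in~$M[V]$, put $\sigma_0=\sigma$ and search for $\sigma_{n+1}\sqsupset\sigma_n$ in~$P$ with $\theta(n,\sigma_{n+1})$. This recursion is total by $\Sigma_1$-induction.

(b) Fix $\theta$, a bound $a\in M$ and a node~$\sigma$. By $\Sigma_1$-induction, some $\tau\sqsupseteq\sigma$ in~$P$ maximizes the size of the coded set $\{n<a\,|\,\theta(n,\tau)\}$. This set coincides with $\{n<a\,|\,\exists m\,\theta(n,G[m])\}$ for all paths~$G$ through~$\tau$. So comeagre many paths validate bounded $\Sigma_1$-comprehension and hence $\Sigma_1$-induction. For the second claim, note that a node which does not force a property has an extension through which no path satisfies it.
\end{proof}

Paths as in~(b) will be called \emph{generic} over~$V$. The proof shows that $\sigma$ forces a property precisely when the latter holds for comeagre many paths through~$\sigma$. In particular, forcing does not depend on the choice of~$\theta$.

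For Jockusch-Soare forcing, let $\Omega_V$ be the set of paths through~$2^{<\omega}$, with basic open sets $[T]$ for infinite binary trees $T\in M[V]$. By $\Sigma_1$-collection, such a tree has an extendible node (one with infinitely many extensions) on each level. So $\Omega_V$ is again a Baire space in which arithmetical properties are Borel. We write $V'$ for the Turing jump.

\begin{lemma}\label{lem:js}
Let $V$ be an oracle. Each of the following holds for comeagre many $H\in\Omega_V$.
\begin{enumerate}[label=(\alph*)]
\item The set $V\oplus H$ is an oracle, the extension $M[V]\subseteq M[V\oplus H]$ is hyperimmune-free, and each $\Pi_2(V)$-property of~$H$ is shared by all paths through some infinite binary tree in~$M[V]$.
\item A given set $B\subseteq M$ that is not $\Sigma_1(V)$ is not $\Sigma_1(V\oplus H)$ either.
\item For a given oracle~$W$ with $V,V'\in M[W]$, the set $W\oplus H$ is an oracle.
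\end{enumerate}
\end{lemma}
\begin{proof}
We show that each of countably many requirements can be met on a non-empty open subset of any given~$[T]$. Put $T^n=\{\sigma\in T\,|\,\neg\theta(n,\sigma)\}$.

(a) Given $a\in M$, let $T_k$ consist of the $\sigma\in T$ that satisfy $\theta(n,\sigma)$ for at most $k$ numbers $n<a$. Being infinite is a $\Pi_1$-property of binary trees, so there is a least~$k$ for which $T_k$ is infinite. Any sufficiently long extendible node of~$T_k$ determines $\{n<a\,|\,\exists m\,\theta(n,H[m])\}$ for all $H\in[T_k]$ that pass through it. This yields induction, as before.

Next, consider the property $\forall n\exists m\,\theta(n,H[m])$. If some $T^n$ is infinite, the property fails on~$[T^n]$. Otherwise it holds on~$[T]$, and $V$ computes from~$n$ a level at which $T^n$ is empty. When the property asserts that $\Phi_e^{V\oplus H}$ is total, this gives a dominating function in~$M[V]$.

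(b) The set $\{n\,|\,T^n\text{ is finite}\}$ is $\Sigma_1(V)$, so it differs from~$B$ at some~$n$. If $n\notin B$, then $\exists m\,\theta(n,H[m])$ holds on~$[T]$. If $n\in B$, it fails on the non-empty set~$[T^n]$.

(c) The extendible nodes of~$T$ form a $W$-tree with the same paths as~$T$. Now argue as in Lemma~\ref{lem:cohen}(b). The paths through the node obtained there form an open subset of~$\Omega_V$.
\end{proof}

Points as in~(a) are also called \emph{generic}. In general, $\Sigma_1$-induction can fail for the join of two generic points. The next lemma provides enough pairs for which it holds.

\begin{lemma}\label{lem:two-points}
Let $\mathcal C\subseteq\Omega_V$ be comeagre. Any infinite binary trees $T_0,T_1\in M[V]$ have paths $H_i\in\mathcal C\cap[T_i]$ such that $H_0\oplus H_1$ is a generic point of~$\Omega_V$.
\end{lemma}
\begin{proof}
The joins of paths through $T_0$ and~$T_1$ form a non-empty open set. So it suffices to show that dense open sets have dense preimages under the continuous maps $H_0\oplus H_1\mapsto H_i$. For an infinite binary tree $S\in M[V]$, the tree
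\begin{equation*}
S_0=\{\sigma\,|\,\sigma\oplus\tau\in S\text{ for some $\tau$ with }|\tau|=|\sigma|\}
\end{equation*}
is infinite and lies in~$M[V]$. Given any infinite subtree $S_1\subseteq S_0$ in~$M[V]$, the nodes $\sigma\oplus\tau\in S$ with $\sigma\in S_1$ generate an infinite subtree of~$S$. This proves the claim for $i=0$, and the other case is symmetric.
\end{proof}

We also recall that a single path can provide an entire model of $\wkl$ (compare Section~VIII.2 of~\cite{simpson09}).

\begin{lemma}\label{lem:coded}
Each oracle~$V$ admits an infinite binary tree $T_V\in M[V]$ with the following property. If $V\oplus H$ is an oracle and $H\in[T_V]$, we have $M[V]\subseteq\mathcal N\subseteq M[V\oplus H]$ for some $\mathcal N\vDash\wkl$.
\end{lemma}
\begin{proof}
View $H$ as a sequence of columns~$H_m$, and write $H_{<m}$ for the join of the first $m$ columns. For $m=\langle e,n\rangle$, let $S_m$ be the tree of $\sigma\in2^{<\omega}$ such that machine~$e$ with oracles $V,H_{<m}$ and~$\sigma$ does not halt within $|\sigma|$ steps. Let $T_V$ represent the $\Pi_1$-condition that $H_m[l]\in S_m$ holds whenever $S_m$ has a node of length~$l$. To satisfy this condition up to a given~$l$, choose $H_m[l]$ by recursion on~$m$: take a node of~$S_m$ of maximal length at most~$l$ and pad it with zeros. Thus $T_V$ is infinite. Let $\mathcal N$ consist of the sets that are computable from some $V\oplus H_{<m}$. Any infinite binary tree in~$\mathcal N$ is contained in some~$S_m$ that has the same paths. Then $H_m$ is a path through it.
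\end{proof}

Let us write $V\leadsto W$ if we have $M[V]\subseteq M[W]\subseteq M[V\oplus G]$, where $G$ is a generic path through a $V$-tree or a generic point of~$\Omega_V$.

Consider a $\Pi_1(V)$-property of functions $h:\mathbb N\to\mathbb N$, represented by a $V$-computable tree. A function~$b$ is a \emph{bound} for this property if the tree has nodes of any length that lie pointwise below~$b$. Any $h$ with the property is a bound. Conversely, $\wkl$ proves that there is such an~$h$ below any bound, by bounded K\H{o}nig's lemma (Lemma~IV.1.4 of~\cite{simpson09}).

\begin{lemma}\label{lem:bounds}
Assume $V\leadsto W$. If a $\Pi_1(V)$-property has a bound in~$M[W]$, then it has a bound in~$M[V]$.
\end{lemma}
\begin{proof}
The assertion that $\Phi_e^{V\oplus G}$ is total and a bound is a $\Pi_2(V)$-property of~$G$. If $G$ is a generic path, some path in~$M[V]$ has the same property, by Lemma~\ref{lem:cohen}. If $G$ is a generic point of~$\Omega_V$, the bound is dominated by a function of~$M[V]$.
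\end{proof}

\section{Generic presentations}\label{sect:presentations}

In this section, we fix an encoding of structures and explain how new presentations of a structure can be built from finite approximations.

Take predicate symbols $R_0,R_1,\ldots$, infinitely many of each positive arity, where $R_0=d$ is binary. An \emph{atom} is an expression $\alpha=R_i(n_1,\ldots,n_k)$ with $n_1,\ldots,n_k\in\mathbb N$. Let $j\mapsto(\alpha_j,\varepsilon_j)$ be a primitive recursive enumeration of all pairs of an atom and a number of the form~$2^{-k}$, such that the arguments of~$\alpha_j$ are at most~$j$.

\begin{definition}
A \emph{presentation} is a function $Y:\mathbb N\to\mathbb Q$ that determines reals $\alpha^Y$ with $|\alpha_j^Y-Y(j)|\leq\varepsilon_j$ for all~$j$, in such a way that $d$ becomes a pseudometric on~$\mathbb N$ and each $R_i$ is $1$-Lipschitz in every argument. The predicates then extend to the completion, whose elements are the \emph{points} of~$Y$. Those given by a number are \emph{special}. An \emph{isomorphism} is a bijection between completions that preserves all predicates.
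\end{definition}

Being a presentation is a $\Pi^0_1$-property. An isomorphism $f:Y\to Z$ is coded by a function that lists special points $f(n,k)$ within $2^{-k}$ of~$f(n)$, together with the same data for the inverse~$g$. Being such a code is $\Pi^0_1$ as well, since $g=f^{-1}$ can be expressed by the equations $d(f(m),n)=d(m,g(n))$. Isomorphisms can be composed and inverted in~$\rca$.

A non-empty countable structure is presented by enumerating its elements (possibly with repetitions), using the discrete metric and $\{0,1\}$-valued predicates for its relations and for the graphs of its functions. Unused predicates are set to zero. The translations between this encoding and the usual one are uniformly computable, also for isomorphisms. For a Banach space, one uses the predicates $\|q_1x_1+\dots+q_kx_k\|$ with rationals $|q_i|\leq1$.

Let $I_e(V,Y,Z)$ be the $\Pi^0_2$-statement that $Y$ and~$Z$ are presentations and that $\Phi_e^{V\oplus Y\oplus Z}$ is total and a bound for the property of coding an isomorphism $Y\to Z$. When $V\oplus Y\oplus Z$ is an oracle, we have
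\begin{equation}\label{eq:bounded-iso}
I_e(V,Y,Z)\text{ for some }e\in M\quad\Leftrightarrow\quad\ext{V\oplus Y\oplus Z}\vDash Y\cong Z.
\end{equation}
Indeed, the left side yields an isomorphism in every $\omega$-extension that satisfies $\wkl$. The converse holds because the extension is hyperimmune-free. We write $Y\approx_VZ$ when $V\oplus Y\oplus Z$ is an oracle and the two sides of~(\ref{eq:bounded-iso}) hold.

Fix a presentation~$A$. A \emph{diagram} is a finite sequence~$\sigma$ of rationals. A tuple~$\bar a$ of at least $|\sigma|$ points \emph{realizes}~$\sigma$ if we have
\begin{equation*}
|\alpha_j(\bar a)-\sigma(j)|<\varepsilon_j\quad\text{for all }j<|\sigma|,
\end{equation*}
where $\alpha(\bar a)$ is the value of $R_i(a_{n_1},\ldots,a_{n_k})$ for $\alpha=R_i(n_1,\ldots,n_k)$. A \emph{box} $U=(\bar c,r)$ consists of a tuple of special points and a rational radius $r>0$. A tuple~$\bar a$ lies in~$U$ if it is at least as long as~$\bar c$ and we have $d(a_i,c_i)<r$ for $i<|\bar c|$. We write $(\bar a,s)\Subset(\bar c,r)$ if we even have $d(a_i,c_i)+s<r$ for these~$i$. Put
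\begin{equation*}
P(A,U)=\{\sigma\,|\,\sigma\text{ is realized by some tuple in }U\}.
\end{equation*}
Since all inequalities are strict, it suffices to consider tuples of special points. So $P(A,U)$ is a $\Sigma_1(A)$-tree without leaves. Its paths are presentations, as the required inequalities pass to the limit. When $U$ is the trivial box (with empty centre), we write~$P(A)$. Isomorphic presentations have the same tree~$P(A)$.

A path through $P(A,U)$ need not be isomorphic to~$A$, because its initial segments can be realized by unrelated tuples. The following notion keeps track of the tuples.

\begin{definition}
A \emph{run} in~$A$ is a finite or infinite sequence of pairs $(U_k,\sigma_k)$ with $\sigma_k\in P(A,U_k)$, $\sigma_k\sqsubset\sigma_{k+1}$ and $U_{k+1}\Subset U_k$. For $k>0$, we require that $U_k$ has radius at most~$2^{-k}$ and that the special points $0,\ldots,k-1$ occur in its centre. The \emph{output} of a run is the union of the~$\sigma_k$.
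\end{definition}

The finite runs with a given first pair form a $\Sigma_1(A)$-tree without leaves. Unless noted otherwise, this pair consists of the trivial box and the empty diagram. If a run ends in $(U,\sigma)$, the outputs of its proper finite extensions are precisely the diagrams $\tau\sqsupset\sigma$ in~$P(A,U)$. To reach such a~$\tau$, append further points to a tuple that realizes it and take a small box around the result.

\begin{lemma}[$\rca$]\label{lem:run}
The output~$Y$ of an infinite run in~$A$ is a presentation, and there is an isomorphism $\pi:Y\to A$ such that $\pi(0),\pi(1),\ldots$ lies in all boxes of the run.
\end{lemma}
\begin{proof}
The $n$-th entries of the centres converge at a known rate to a point~$\pi(n)$. The limits lie in~$U_k$ because of $U_{k+1}\Subset U_k$. By continuity, the value of $\alpha_j$ at these points differs from $Y(j)$ by at most~$\varepsilon_j$. Thus $Y$ is a presentation and $\pi$ preserves the predicates. For a special point~$b$ of~$A$ and $k>b$, the $k$-th centre provides an~$n$ with $d(\pi(n),b)\leq2^{-k}$. This allows us to compute the inverse.
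\end{proof}

Let $P$ be a $V$-tree whose paths are presentations. We say that $V$ \emph{captures}~$P$ if there is a $Z\in M[V]$ such that $Y\approx_VZ$ holds for a non-meagre set of paths~$Y$. By Lemma~\ref{lem:cohen}, it is equivalent to demand $Y\approx_VZ$ for one generic path, or to demand that some node forces $I_e(V,\cdot,Z)$ for some~$e$. Note that any oracle which computes~$V$ will then capture~$P$ as well. By a \emph{generic pair} we mean a generic path through the tree of pairs of nodes of equal length.

\begin{lemma}\label{lem:pair}
If we have $Y\approx_VZ$ for a pair of paths through~$P$ that is generic over~$V$, then $V$ captures~$P$.
\end{lemma}
\begin{proof}
Some pair $(\sigma,\tau)$ forces a property $I_e(V,Y,Z)$, which we write in the form $\forall n\exists m\,\theta(n,Y[m],Z[m])$. Enumerate, computably in~$V$, all pairs $(n_k,\sigma_k)$ with $\sigma\sqsubseteq\sigma_k\in P$. Put $\tau_0=\tau$. Given~$\tau_k$, search for $\sigma_k'\sqsupseteq\sigma_k$ and $\tau_{k+1}\sqsupset\tau_k$ in~$P$ with $\theta(n_k,\sigma_k',\tau_{k+1})$. The search succeeds by the choice of~$(\sigma,\tau)$. Now $Z^*=\bigcup_k\tau_k$ lies in~$M[V]$, and $\sigma$ forces $I_e(V,\cdot,Z^*)$.
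\end{proof}

\section{Conservativity for uniqueness up to isomorphism}\label{sect:unique}

In this section, we prove~(\ref{eq:uniform}) and show that it matters where uniqueness is proved. Statements (E), (I), (C) and~(U) are those from the introduction.

We begin with a reduction that is also used in the next section. By adding a witness for~$\varphi$ to the parameter~$X$, we may assume that $\varphi$ is arithmetical. Due to the completeness theorem, our task is then to find a solution in~$M[X]$, for a countable~$M$ and an oracle~$X$ with~$\varphi(X)$. From now on, all oracles compute~$X$. Note that $\varphi(X)$ and the property of being a solution do not depend on the second-order part of a model.

\begin{lemma}\label{lem:capture}
Assume that $\wkl$ proves $\varphi\to\mathrm{(I)}$. If $V$ captures a tree in which comeagre many paths are solutions, then $M[V]$ contains a solution.
\end{lemma}
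\begin{proof}
We have $Y\approx_VZ$ for some $Z\in M[V]$ and some solution~$Y$. Apply~(I) in the model $\ext{V\oplus Y\oplus Z}$.
\end{proof}

\begin{theorem}\label{thm:uniform}
If $\wkl$ proves that \emph{(E)}, \emph{(I)} and \emph{(U)} hold for all~$X$ with~$\varphi(X)$, then $\rca$ proves that \emph{(E)} holds for all~$X$ with~$\varphi(X)$.
\end{theorem}
\begin{proof}
We first find a solution~$A$ such that $P(A)$ is $\Sigma_1(X)$. By~(E) and Lemma~\ref{lem:coded}, the model $M[X\oplus H]$ contains a solution for each generic $H\in[T_X]$. The Baire property yields an index~$e$, an infinite tree $T\subseteq T_X$ in~$M[X]$ and a comeagre set $\mathcal C\subseteq\Omega_X$ of generic points such that $A_H=\Phi_e^{X\oplus H}$ is a solution for all $H\in\mathcal C\cap[T]$. For these~$H$, write $\sigma\in P(A_H)$ in the form $\exists m\,\theta(\sigma,H[m])$. We claim that we have
\begin{equation*}
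\sigma\in P(A_H)\quad\Leftrightarrow\quad T^\sigma=\{\rho\in T\,|\,\neg\theta(\sigma,\rho)\}\text{ is finite}.
\end{equation*}
The implication from right to left is clear. If the converse fails, apply Lemma~\ref{lem:two-points} to~$T^\sigma$ and to the part of~$T$ that is comparable with a node $H[m]$ satisfying~$\theta(\sigma,\cdot)$. We obtain $H_0,H_1\in\mathcal C\cap[T]$ with generic join such that $\sigma$ lies in exactly one of the trees~$P(A_{H_i})$. But~(U) makes the two solutions isomorphic in $\ext{X\oplus H_0\oplus H_1}$, a contradiction. So any $A=A_H$ is as desired. Put $V=X\oplus A$ and note $X\leadsto V$.

Next, we show that comeagre many paths through~$P(A)$ are solutions. Let $R$ be the $V$-tree that builds a sequence of runs in~$A$, where a node on level~$k$ specifies $k-i$ steps of the $i$-th run for each $i<k$. Take a generic path~$G$ through~$R$, with outputs~$Y_i$. These are solutions, by Lemma~\ref{lem:run} and~(I) in $\ext{V\oplus G}$. We now discard the runs and apply~(U) in $\ext{V\oplus(Y_i)_i}$. As this extension is hyperimmune-free, some functional with oracle $V\oplus(Y_i)_i$ is total and a bound for the property of coding a sequence of isomorphisms $Y_i\to A$. This is a $\Pi_2(V)$-property~$\chi$ that refers to the outputs only. It is forced by a node of~$R$, say on level~$k$. This node says nothing about the $k$-th run.

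Let $R^*$ be defined like~$R$, except that the boxes of the $k$-th run are omitted, so that this component is just an increasing sequence of diagrams in~$P(A)$. Each finite sequence of this kind comes from a run: take nested boxes around a long enough tuple that realizes the last diagram. Hence our node forces~$\chi$ in~$R^*$ as well. So for comeagre many paths $G^*\in[R^*]$ through this node, the $k$-th output is isomorphic to~$A$ in $\ext{V\oplus G^*}$ and is thus a solution. The map that sends such a path to its $k$-th output is continuous with dense range in~$[P(A)]$. Under this map, dense open sets have dense preimages, as the $k$-th diagram can be extended freely. It follows that the Borel set of solutions is not meagre in any non-empty open subset of~$[P(A)]$. It is therefore comeagre.

Finally, $P(A)$ is an $X$-tree. Take a pair $(Y,Z)$ of paths that is generic over~$X$ and consists of solutions. By~(U) we have $Y\approx_XZ$. Lemmas~\ref{lem:pair} and~\ref{lem:capture} yield a solution in~$M[X]$.
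\end{proof}

A set $Y\subseteq\mathbb N$ can be seen as a structure with one element and a sequence of unary predicates. Isomorphism then amounts to equality, and~(U) follows from plain uniqueness. In this way we recover conservativity for $\forall X\exists!Y\,\psi$, where the uniqueness part is covered by Harrington's theorem. The proof also accommodates well-orders.

\begin{corollary}\label{cor:wo}
Theorem~\ref{thm:uniform} remains valid when $\varphi(X)$ is the conjunction of a $\Sigma^1_1$-formula and the statement that a fixed column of~$X$ is a well-order.
\end{corollary}
\begin{proof}
Let $L$ be this column, and assume that it is a well-order in~$M[X]$. The property of being a descending sequence in~$L$ has no bound~$b$ in~$M[X]$. For otherwise, as in the proof of Theorem~3.1 of~\cite{fu}, we could compute a descending sequence by letting $h(n)$ be the $L$-maximal number at most~$b(n)$ that is $L$-below all previous values. By Lemma~\ref{lem:bounds}, there is no bound in~$M[W]$ when we have $X\leadsto\ldots\leadsto W$. Thus $L$ is a well-order in~$\ext{W}$. The previous proof invokes (E), (I) and~(U) only in submodels of such models.
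\end{proof}

To obtain counterexamples, we use structures that encode a set up to finite differences. A \emph{cube} is a countable structure with unary predicates~$Q_n$ and commuting involutions~$t_n$, such that $t_n$ changes the truth value of~$Q_n$ and of no other~$Q_m$, and such that any two elements are linked by a finite composition of the~$t_n$. This is an arithmetical property. The \emph{type} of an element~$a$ is the function $\mathbb N\to\{0,1\}$ that records the values~$Q_n(a)$.

The following facts are readily verified in~$\rca$. Each function is a type in some cube, namely in the cube of its finite variants. The types in a cube are precisely the finite variants of any one of them, and each occurs once. Given elements $a$ and~$b$ of the same type in two cubes, one computes an isomorphism by sending $t_{n_1}\cdots t_{n_k}(a)$ to $t_{n_1}\cdots t_{n_k}(b)$.

\begin{proposition}\label{prop:aca}
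There is an arithmetical~$\psi$ without set parameter~$X$ such that $\wkl$ proves \emph{(E)} and \emph{(I)} and $\aca$ proves \emph{(U)}, while there is no computable solution.
\end{proposition}
\begin{proof}
For each~$e$, we enumerate a partial $\{0,1\}$-valued function~$c_e$ with the help of a witness~$w$, which is initially zero. If $\Phi_e(e,w)$ has converged by stage~$t$, we give $c_e(w)$ a different value and choose $t+1$ as the new witness. At stage~$t$, we also put $c_e(t)=0$ unless $t$ has been chosen as a witness. So $c_e$ is undefined on at most one number. If $\Phi_e$ is total, then $c_e$ differs from $\Phi_e(e,\cdot)$ infinitely often.

A solution is a disjoint union of cubes, marked by unary predicates for $e\in\mathbb N$, such that some type in the $e$-th cube extends~$c_e$. This notion is invariant, and $\Sigma^0_1$-separation yields~(E) in~$\wkl$. The $e$-th cubes of any two solutions share a type. Arithmetical comprehension can select elements of equal type uniformly, which gives~(U). Given a computable solution, let $\Phi_{e_0}(e,\cdot)$ be the type of the first element of the $e$-th cube. Then $\Phi_{e_0}(e_0,\cdot)$ differs from $c_{e_0}$ only finitely often, which is impossible.
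\end{proof}

\section{Conservativity for countably many isomorphism types}\label{sect:countable}

The aim of this section is to prove the following theorem and to show that its use of induction is optimal.

\begin{theorem}\label{thm:countable}
If $\wkl$ proves that \emph{(E)}, \emph{(I)} and \emph{(C)} hold for all~$X$ with~$\varphi(X)$, then $\rca+\ind$ proves that \emph{(E)} holds for all~$X$ with~$\varphi(X)$.
\end{theorem}

We will associate a tree with each solution, such that any isomorphic copy enumerates the tree, while any oracle that enumerates the tree computes a solution. This part of the argument needs neither~(E) nor~$\ind$. So up to Proposition~\ref{prop:enumerate}, we only assume that $\wkl$ proves $\varphi\to\text{(I)}\land\text{(C)}$, with arithmetical~$\varphi$, and that $X$ is an oracle with~$\varphi(X)$. In the next lemma, a path through a tree of diagrams counts as its own output.

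\begin{lemma}\label{lem:list}
Let $R$ be a $V$-tree of runs or of diagrams, such that comeagre many paths have a solution as output. Then there are a chain $V\leadsto\ldots\leadsto W$ of standard finite length and a $Z\in M[W]$ such that $Y\approx_WZ$ holds for the output~$Y$ of some path that is generic over~$W$.
\end{lemma}
\begin{proof}
Put $V_0=V$. Let $V_{2i+1}=V_{2i}\oplus Y_i$, where the solution~$Y_i$ is the output of a path that is generic over~$V_{2i}$. Let $V_{2i+2}$ be the join of~$V_{2i+1}$ with a generic point of~$[T_{V_{2i+1}}]$. By Lemma~\ref{lem:coded}, the union of the models~$M[V_i]$ satisfies~$\wkl$. The sequence provided by~(C) lies in some~$M[V_{2i}]$. For one of its members~$Z$, some $M[V_j]$ contains an isomorphism $Y_i\to Z$. By Lemma~\ref{lem:bounds}, we already have a bound in~$M[V_{2i+1}]$. So $W=V_{2i}$ is as required.
\end{proof}

The following definition describes the relation between a solution and its tree. Condition~(ii) says that finite information about a diagram can secure its realization in a prescribed box.

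\begin{definition}
A presentation~$B$ \emph{fits} a tree~$P$ if there are a box~$U$ and a diagram $\sigma\in P(B,U)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item The tree $P$ consists of the nodes of $P(B,U)$ that are comparable with~$\sigma$.
\item For any $U'\Subset U$ and any $\tau\sqsupseteq\sigma$ in~$P(B,U')$, there is a $\tau^*\sqsupseteq\tau$ in~$P(B,U)$ such that all extensions of~$\tau^*$ in~$P(B,U)$ lie in~$P(B,U')$.
\end{enumerate}
\end{definition}

This is an arithmetical statement about $B$ and~$P$. It implies that $P$ is~$\Sigma_1(B)$.

\begin{proposition}\label{prop:tree}
Let $A$ be a solution such that $X\oplus A$ is an oracle. There is a tree~$P_A$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item If $B\cong A$ holds in an $\omega$-extension of $M[X\oplus A]$ that satisfies~$\rca$, then $B$ fits~$P_A$.
\item Comeagre many paths through~$P_A$ are solutions and fit~$P_A$.
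\end{enumerate}
\end{proposition}
\begin{proof}
The outputs of generic runs in~$A$ are solutions, by Lemma~\ref{lem:run} and~(I). So Lemma~\ref{lem:list} yields an oracle~$W$ with $A,Z\in M[W]$ for some~$Z$, as well as a finite run that forces a property $I_e(W,\cdot,Z)$ of the output. Let $(U,\sigma)$ be the last pair of this run. In view of our description of the possible outputs of longer runs, we get:
\begin{equation}\label{eq:sigma-forces}
\text{The node $\sigma$ forces $I_e(W,\cdot,Z)$ in the tree $P(A,U)$.}
\end{equation}

We first verify~(ii) for $A$, $U$ and~$\sigma$. Given $U'$ and~$\tau$, extend the run by a pair $(U'',\tau')$ with $U''\Subset U'$ and $\tau'\sqsupset\tau$. By Lemma~\ref{lem:cohen}(a), the model $M[W]$ contains an infinite continuation whose output~$Y$ satisfies $I_e(W,Y,Z)$. Let $\pi:Y\to A$ be the associated isomorphism, and let $l$ be the length of the centre of~$U'$. Choose $\delta=2^{-k}$ so small that a tuple lies in~$U'$ whenever its first $l$ entries are within $2\delta$ of $\pi(0),\ldots,\pi(l-1)$.

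Let $T$ be the finitely branching tree of approximations to codes of isomorphisms $Y\to Z$ below the bound $\Phi_e^{W\oplus Y\oplus Z}$. Take an $n_0$ such that the first $n_0$ entries of a code for~$f$ determine $f(i,k)$ for all $i<l$. By bounded $\Sigma_1$-comprehension and $\Sigma_1$-collection, there is an $n_1\geq n_0$ such that a node of length~$n_0$ is extendible in~$T$ as soon as it has an extension of length~$n_1$. Let $\tau^*\sqsupseteq\tau$ be an initial segment of~$Y$ that is long enough to determine the bound and the tree~$T$ up to level~$n_1$. Note that we have $\tau^*\in P(A,U)$.

Consider any $\rho\sqsupseteq\tau^*$ in~$P(A,U)$. It is realized by a tuple in~$U$, with some positive margin in all inequalities. By recording sufficiently precise values for a prolongation of this tuple, we find a $\rho'\sqsupseteq\rho$ in~$P(A,U)$ such that the special points $0,1,\ldots$ realize~$\rho$ in every presentation that extends~$\rho'$. By~(\ref{eq:sigma-forces}), the model $M[W]$ contains a path~$Y_1$ through~$\rho'$ with $I_e(W,Y_1,Z)$. In~$\ext{W}$ we thus have an isomorphism $f_1:Y_1\to Z$ whose code lies below the corresponding bound. As $Y_1$ extends~$\tau^*$, the first $n_1$ entries of this code form a node of~$T$. Hence $\ext{W}$ contains an isomorphism $f:Y\to Z$ whose code has the same first $n_0$ entries. For $g=\pi\circ f^{-1}\circ f_1:Y_1\to A$ and $i<l$ we obtain
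\begin{equation*}
d\big(g(i),\pi(i)\big)=d\big(f_1(i),f(i)\big)\leq2\delta.
\end{equation*}
So $g(0),g(1),\ldots$ lies in~$U'$ and realizes~$\rho$. This yields $\rho\in P(A,U')$, as needed for~(ii). We have also seen that $A\cong Y\cong Z$ holds in any model of $\wkl$ that $\omega$-extends~$M[W]$.

To define~$P_A$, take a tuple~$\bar c$ of special points that realizes~$\sigma$ and a radius~$s$ with $(\bar c,4s)\Subset U$. By~(ii), there is a $\sigma^*\sqsupseteq\sigma$ in $P(A,U)$ whose extensions in $P(A,U)$ can all be realized in~$(\bar c,s)$. Let $P_A$ consist of the nodes of~$P(A,U)$ that are comparable with~$\sigma^*$.

For~(a), let $g:A\to B$ be an isomorphism. Pick special points $b_i$ with $d(b_i,g(c_i))<s$ and put $U_B=(\bar b,2s)$. Then $g$ maps $(\bar c,s)$ into~$U_B$, while $g^{-1}$ maps $U_B$ into~$(\bar c,3s)$ and hence into~$U$. So $\sigma^*$ has the same extensions in $P(B,U_B)$ and in~$P(A,U)$, which gives~(i) for $U_B$ and~$\sigma^*$. Concerning~(ii), assume that $\tau\sqsupseteq\sigma^*$ is realized by a tuple in $U'\Subset U_B$. Approximate the preimage of this tuple by special points, and take a small box $U''$ around the approximation. We can ensure that $U''\Subset U$ and $\tau\in P(A,U'')$ hold and that $g$ maps $U''$ into~$U'$. Now the node~$\tau^*$ that~(ii) provides for $U''$ in~$A$ works for $U'$ in~$B$.

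For~(b), we learn from~(\ref{eq:sigma-forces}) that comeagre many paths~$Y$ through~$P_A$ satisfy $Y\cong Z\cong A$ in~$\ext{W\oplus Y}$. They are solutions by~(I) and fit~$P_A$ by~(a).
\end{proof}

In the next result, it is important that $V\oplus A$ need not be an oracle. The proof uses only part~(b) of the previous proposition, which is a property of the tree itself.

\begin{proposition}\label{prop:enumerate}
If $P_A$ is $\Sigma_1(V)$ for an oracle~$V$, then $M[V]$ contains a solution.
\end{proposition}
\begin{proof}
Write $P=P_A$. By Lemma~\ref{lem:list}, some chain $V\leadsto\ldots\leadsto W$ ends in an oracle that captures~$P$. In view of Lemma~\ref{lem:capture}, it suffices to transfer this property down the chain. So we assume that $P$ is a $V$-tree that is captured by $V\oplus G$ for a generic~$G$, and we show that it is captured by~$V$. For suitable indices $c,e$ and a node~$\sigma$, the following $\Pi_2(V)$-property holds for~$G$:
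\begin{equation}\label{eq:captured}
\text{$Z_G=\Phi_c^{V\oplus G}$ is total and $\sigma$ forces $I_e(V\oplus G,\cdot,Z_G)$ in~$P$.}
\end{equation}
If $G$ is a generic path through a $V$-tree, then~(\ref{eq:captured}) also holds for a path in~$M[V]$, by Lemma~\ref{lem:cohen}. In this case we are done.

Now let $G$ be a generic point of~$\Omega_V$. Then~(\ref{eq:captured}) holds for all paths through some infinite binary tree $T\in M[V]$. Take a pair $(Y_0,Y_1)$ of paths through~$P$ that is generic over~$V$, such that both fit~$P$. The model $\mathcal N=\ext{V\oplus Y_0\oplus Y_1}$ contains a path~$H$ through~$T$. We show that $Y_i\cong Z_H$ holds in~$\mathcal N$ for both~$i$. This gives $Y_0\approx_VY_1$, so that we can conclude by Lemma~\ref{lem:pair}.

Since $Y_i$ need not be generic over $V\oplus H$, we pass to another presentation. Write $I_e(V\oplus H,Y,Z_H)$ as $\forall n\exists m\,\theta(n,Y[m])$. Let $U$ and $\sigma_0$ witness that $Y_i$ fits~$P$. As $\sigma$ is comparable with~$\sigma_0$, we may assume $\sigma\sqsupseteq\sigma_0$. Consider the runs in~$Y_i$ that start with~$(U,\sigma)$. Suppose that such a run ends in $(U',\tau)$ with $U'\Subset U$, and let $n$ be given. Take $\tau^*$ as in condition~(ii). By~(\ref{eq:captured}), there is a $\tau'\sqsupset\tau^*$ in~$P$ with $\theta(n,\tau')$. We get $\tau'\in P(Y_i,U')$, so that $\tau'$ is the output of a longer run. Thus the root of our tree of runs forces $I_e(V\oplus H,\cdot,Z_H)$ for the output. By Lemma~\ref{lem:cohen}(a), the model $M[V\oplus H\oplus Y_i]\subseteq\mathcal N$ contains an infinite run whose output~$Y^*$ has this property. In~$\mathcal N$ we obtain $Y_i\cong Y^*\cong Z_H$.
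\end{proof}

We can now derive the main result. Induction enters at a single point: it allows us to add the jump of~$X$, after which new solutions can be placed in one model with the old ones.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Assume that $(M,X)$ satisfies $\varphi(X)$ and $\Sigma_2$-induction, but that $M[X]$ contains no solution. By Proposition~\ref{prop:enumerate}, none of the trees~$P_A$ is~$\Sigma_1(X)$.

The set $W_0=X\oplus X'$ is an oracle, because $\Sigma_1(W_0)$-formulas are equivalent to $\Sigma_2(X)$-formulas. Suppose that we have an oracle~$W_k$ that computes~$W_0$. There are countably many solutions $A\in M[W_k]$. By Lemma~\ref{lem:js}(b,c), we find a path $H_k\in[T_X]$ such that $W_k\oplus H_k$ is an oracle and none of the corresponding trees~$P_A$ is $\Sigma_1(X\oplus H_k)$. Let $W_{k+1}$ be the join of $W_k\oplus H_k$ with a generic point of $[T_{W_k\oplus H_k}]$.

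The union~$\mathcal N$ of the models $M[W_k]$ satisfies~$\wkl$. So some $M[W_k]$ contains a sequence that witnesses~(C) in~$\mathcal N$. By~(E) and Lemma~\ref{lem:coded}, there is a solution $B\in M[X\oplus H_k]$. In~$\mathcal N$, it is isomorphic to a member $A\in M[W_k]$ of the sequence, which is a solution by~(I). According to Proposition~\ref{prop:tree}(a), the presentation~$B$ fits~$P_A$. But then $P_A$ is $\Sigma_1(X\oplus H_k)$, against the choice of~$H_k$.
\end{proof}

For structures with one element, the theorem says that compactness can be traded for $\Sigma^0_2$-induction whenever $\wkl$ proves that an arithmetical condition has at least one and at most countably many solutions $Y\subseteq\mathbb N$.

The following converse rests on a separation problem of a kind that is due to A.~Ku\v{c}era (see~\cite{simpson-pi01}). A closely related construction in models without $\ind$ was given by Simpson and K.~Yokoyama~\cite{simpson-yokoyama}. The result also shows that~(U) cannot be weakened to plain uniqueness in Theorem~\ref{thm:uniform}.

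\begin{theorem}\label{thm:optimal}
There are arithmetical formulas $\varphi$ and~$\psi$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item Provably in $\wkl$, each $X$ with $\varphi(X)$ satisfies \emph{(E)} and \emph{(I)}, and any two solutions for~$X$ are isomorphic.
\item If $\mathsf T$ is a set of $\Pi^1_1$-sentences such that $\rca+\mathsf T$ proves $\forall X(\varphi\to\mathrm{(E)})$, then $\rca+\mathsf T$ proves~$\ind$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi(X)$ say that induction fails for an instance of the universal $\Sigma_2(X)$-formula. We argue in $\rca$ and assume~$\varphi(X)$, so that $X'$ does not exist as a set. Let $a$ be a canonical $X$-computable injection that enumerates~$X'$. Call $s$ \emph{true} if $a(s)<a(t)$ holds for all $t>s$. The true numbers are unbounded, by the least number principle for $\Sigma^0_1$-formulas. However, there is no infinite set of true numbers, as it would compute~$X'$ together with~$X$.

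When $s$ is not true, let $t(s)$ be the least $t>s$ with $a(t)<a(s)$. We define a value $c(s)\in\{0,1\}$ at stage~$t(s)$, as follows. At stage~$t$, look for the least $e<t$ that has not acted before and for which $\Phi_e^X(s)$ converges within $t$ steps for some~$s$ with $t(s)=t$. If it exists, it acts by making $c(s)$ different from~$\Phi_e^X(s)$, for the least such~$s$. All other $s$ with $t(s)=t$ receive the value zero.

No total function $\Phi_e^X$ extends~$c$. Otherwise $e$ never acts. By bounded $\Sigma^0_1$-comprehension and collection, there is a $t_0>e$ after which no smaller index acts either. If $s\geq t_0$ is not true, $\Phi_e^X(s)$ must then take more than $t(s)$ steps. So we can decide which $s\geq t_0$ are true, which yields an infinite set of true numbers.

Let a solution be a cube with a type that extends~$c$. Statement~(I) is clear, and~(E) follows from $\Sigma^0_1$-separation. Two total extensions of~$c$ differ on a set of true numbers, which must be finite. Hence any two solutions share a type and are isomorphic. This proves~(a). For~(b), assume that $\ind$ fails for a parameter~$X$ in some model of $\rca+\mathsf T$. The submodel $M[X]$ satisfies $\rca+\mathsf T+\varphi(X)$. It contains no solution, since each solution computes a total extension of~$c$.
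\end{proof}

To conclude, we apply our two propositions to the standard model. Recall that a $\Pi^1_2$-principle has \emph{cone avoidance} if, whenever $C\not\leq_TV$, each $V$-computable instance has a witness~$S$ with $C\not\leq_TV\oplus S$. Examples include weak K\H{o}nig's lemma~\cite{jockusch-soare} and Ramsey's theorem for pairs~\cite{seetapun-slaman}.

\begin{corollary}\label{cor:zoo}
Let $\varphi$ be arithmetical. Assume $\wkl$ proves that each~$X$ with~$\varphi(X)$ satisfies \emph{(I)} and that any two solutions for~$X$ are isomorphic. Then the following holds for all $X\subseteq\mathbb N$ with~$\varphi(X)$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ has a solution, there is a set $P\subseteq\mathbb N$ such that $V\geq_TX$ computes a solution precisely when $P$ is computably enumerable in~$V$.
\item If $\forall X(\varphi\to\mathrm{(E)})$ is provable from $\rca$ and principles with cone avoidance, then $X$ computes a solution.
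\end{enumerate}
\end{corollary}
\begin{proof}
(a) Uniqueness implies~(C), and every set is an oracle over the standard model. Take $P=P_A$ for a solution~$A$. Any solution is isomorphic to~$A$ and thus enumerates~$P$, by Proposition~\ref{prop:tree}(a). The converse is Proposition~\ref{prop:enumerate}.

(b) R.~Downey, N.~Greenberg, M.~Harrison-Trainor, L.~Patey and D.~Turetsky have shown that cone avoidance implies the following (Theorem~2.1 of~\cite{dghpt}): if a set is not computably enumerable in~$V$, each $V$-computable instance has a witness~$S$ such that the set is not computably enumerable in $V\oplus S$. Since the principles are true, $X$ has a solution. If it computes none, the set~$P$ from~(a) is not computably enumerable in~$X$. By iterating the cited result, we obtain an $\omega$-model of the principles that contains~$X$ but no set that enumerates~$P$. By~(a), this model contains no solution, against the assumption.
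\end{proof}

In particular, no principle that has cone avoidance and fails in some $\omega$-model of~$\rca$ is equivalent to an existence statement of this kind.

\end{document}
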